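\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\standout}[1]{\textbf{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Porb}{\mathcal{P}_{\mathrm{orb}}}
\newcommand{\PHecke}{\mathcal{P}_{\mathrm{Hecke}}}
\newcommand{\PLus}{\mathcal{P}_{\mathrm{Lus}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
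\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{case}{Case}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Drinfeld orbifold algebras are Poincar\'e-Birkhoff-Witt deformations of a skew group algebra $S(V)\#G$. They include Drinfeld Hecke algebras and symplectic reflection algebras, whose parameters over $\CC$ form a vector space. We show that in the modular setting the classification problem for these algebras is universal, already when $V$ has dimension four. Let $G_q$ be the unipotent radical of the stabilizer of a plane in $\SL_4(\FF_q)$ or, for $q$ odd, of a Lagrangian plane in $\Symp_4(\FF_q)$. We prove that every singularity of finite type over $\overline{\FF}_p$ occurs, up to a smooth factor, on the scheme of Drinfeld orbifold algebras for $G_q$, for all sufficiently large powers $q$ of $p$. The same is true for Drinfeld Hecke algebras and for algebras of Lusztig type. The proof converts the PBW conditions into an integrability condition on a pair of derivations, and encodes plane configurations in the factorizations of group elements into two transvections.
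\end{abstract}

\title[Murphy's law for orbifold algebras]
{Murphy's law for Drinfeld orbifold algebras in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a finite-dimensional vector space $V$. The skew group algebra $S(V)\#G$ has two kinds of relations involving $V$: vectors commute with each other, and group elements move past vectors by acting on them. Adding terms of lower degree to these relations produces a filtered algebra, called a Drinfeld orbifold algebra when it retains a Poincar\'e-Birkhoff-Witt (PBW) basis~\cite{SWorbifold,SWkoszul}. Drinfeld~\cite{Drinfeld} deformed the first kind of relation, and Lusztig~\cite{Lusztig} deformed the second to obtain graded affine Hecke algebras. The symplectic reflection algebras of Etingof and Ginzburg~\cite{EG} are Drinfeld's algebras for subgroups of a symplectic group.

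The PBW property imposes linear and nonlinear conditions on the added terms. The linear ones are Hochschild cocycle conditions, and the nonlinear ones are the obstructions to lifting a cocycle to a deformation~\cite{BG,SWmodular}. Classifying the algebras therefore means deciding which cocycles lift.

Over $\CC$, the obstructions contributed by the group have proved to be mild. The parameters of Drinfeld's algebras form a vector space~\cite{EG,RamShepler}. Shepler and Witherspoon showed that the first obstruction vanishes for every $2$-class supported off the kernel of the action~\cite[Theorem~9.2]{SWbrackets}, and Halbout, Oudom, and Tang~\cite{HOT} lifted large classes of linear Poisson structures. Foster-Greenwood and Kriloff~\cite{FK} classified Drinfeld orbifold algebras for the permutation representation of the symmetric group, where every linear cocycle supported off the identity lifts. They also raised the problem of predicting, for other group actions, which cocycles lift. See~\cite{FK2} for a sequel.

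Much subsequent work concerns the modular setting, in which the characteristic divides $|G|$. Here Shepler and Witherspoon found the PBW conditions and showed that deformations of Lusztig type need not be of Drinfeld type~\cite{SWmodular,SWkoszul}. Norton~\cite{Norton} studied symplectic reflection algebras for unipotent groups in dimension two, Krawzik and Shepler~\cite{KS} classified Drinfeld Hecke algebras for symmetric groups, and Lawson and Shepler~\cite{LS} computed the relevant cohomology for cyclic groups.

We show that the modular lifting problem is as complicated as it could possibly be, for a standard family of groups in a fixed dimension. Let $q$ be a power of a prime $p$, and let
$$
G_q=\left\{\begin{pmatrix} I&a\\0&I\end{pmatrix}\right\}\subset \SL_4(\FF_q),
$$
where $a$ runs either over all $2\times2$ matrices over $\FF_q$ or, when $p$ is odd, over the symmetric ones. In both cases $G_q$ is elementary abelian and generated by transvections. In the second case it lies in $\Symp_4(\FF_q)$.

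\begin{theorem*}
Every singularity of finite type over $\overline{\FF}_p$ occurs, up to a smooth factor, on the parameter scheme of Drinfeld orbifold algebras for $G_q$ acting on $\overline{\FF}_p^{\,4}$, for all sufficiently large $q$. The same holds for the parameter schemes of Drinfeld Hecke algebras and of algebras of Lusztig type.
\end{theorem*}

In Vakil's terminology~\cite{Vakil}, these schemes satisfy Murphy's law in characteristic $p$. Thus the linear parameter space of Etingof and Ginzburg gives way to schemes with arbitrarily many components, with nonreduced components, and with components of every stable birational type. Deformations of a given algebra can be obstructed for the first time at any prescribed order. A uniform description of the algebras for the groups $G_q$ would have to account for the local structure of every scheme of finite type over $\overline{\FF}_p$. To our knowledge, no universality result of this kind was previously known for these algebras.

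We state the results precisely in Section~\ref{sec:results}. In Section~\ref{sec:derivations} we identify the algebras for $G_q$ with integrable pairs of derivations of a commutative ring. This is in the spirit of Norton's use of Ore extensions~\cite{Norton} and of Rinehart's enveloping algebras~\cite{Rinehart}. Section~\ref{sec:reduction} encodes a singularity by linear dependencies among vectors, using the von Staudt constructions that underlie Mn\"ev's theorem~\cite{Mnev,LV}, and then embeds the pattern of dependencies in $G_q$. In Section~\ref{sec:lifting} we construct a smooth family of parameters on which the obstruction is exactly the given system of dependencies. The main difficulty is to show that no other algebras lie nearby, even infinitesimally. We arrange this by deforming along additional, randomly chosen transvections, and verify it in Section~\ref{sec:computations}.

Two cases are left open by our method: groups acting in dimension three, and subgroups of $\Symp_4$ in characteristic two.

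\section{Preliminaries}\label{sec:preliminaries}

Throughout, $k=\overline{\FF}_p$, and all schemes are of finite type over $k$. Points are closed points unless a ring of coefficients is specified.

\subsection*{Drinfeld orbifold algebras}
Let a finite group $G$ act on a $k$-vector space $V$ with basis $v_1,\ldots,v_n$, and let $R$ be a commutative $k$-algebra. Given linear maps
$$
\lambda:kG\otimes V\to RG,\qquad
\kappa=\kappa^L+\kappa^C:\textstyle\bigwedge^2V\to (V\otimes RG)\oplus RG,
$$
let $\cH_{\lambda,\kappa}$ be the $R$-algebra generated by $RG$ and $V$ with relations
$$
gv-({}^gv)g=\lambda(g,v),\qquad vw-wv=\kappa(v,w)\qquad(g\in G,\ v,w\in V).
$$
Thus $\cH_{0,0}=R\otimes S(V)\#G$. We say that $\cH_{\lambda,\kappa}$ has the \standout{PBW property} if the monomials $v_1^{i_1}\cdots v_n^{i_n}g$ form an $R$-basis. It is then a \standout{Drinfeld orbifold algebra}~\cite{SWkoszul}. It is a \standout{Drinfeld Hecke algebra} if moreover $\kappa^L=0$, and it is of \standout{Lusztig type} if $\kappa=0$.

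\subsection*{Parameter schemes}
Bergman's Diamond Lemma~\cite[Theorem~1.2]{Bergman} applies over any commutative ring. For a reduction system compatible with a semigroup order satisfying the descending chain condition, it says that the irreducible words form a basis if and only if all ambiguities resolve. Order words by their degree in $V$, then by length, then lexicographically. The PBW property is then equivalent to finitely many polynomial equations in the coefficients of $\lambda$ and $\kappa$, independent of $R$. For $\kappa^L=0$ these are listed in~\cite[Theorem~3.1]{SWmodular}. Hence the three classes of algebras are represented by affine \standout{parameter schemes}
$$
\PLus(G)\subseteq\PHecke(G)\subseteq\Porb(G).
$$

\subsection*{Singularities}
We use the following form of ``appearing up to a smooth factor.''

\begin{definition}
A pointed scheme $(X,x)$ \standout{occurs} on a scheme $\mathcal{P}$ at a point $o$ if, for some $m$, an open neighborhood of $o$ is isomorphic to an open subscheme of $X\times\Aff^m$, with $o$ corresponding to a point of $\{x\}\times\Aff^m$.
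\end{definition}

In that case $(X,x)$ and $(\mathcal P,o)$ have the same singularity type in the sense of~\cite{Vakil}.

\section{Orbifold algebras for transvection groups}\label{sec:results}

For the rest of the paper, $M$ denotes one of the spaces
$$
M=\Mat_2(k)\quad(p\text{ arbitrary}),\qquad M=\Sym_2(k)\quad(p\text{ odd})
$$
of all $2\times 2$ matrices or of symmetric matrices. We write $M_q$ for the additive group of elements of $M$ with entries in $\FF_q$. Let $V=W\oplus U$, where $W$ has basis $x_1,x_2$ and $U$ has basis $y_1,y_2$, and regard matrices as maps $U\to W$. For $a\in M_q$ define $g_a$ by
$$
{}^{g_a}x=x,\qquad {}^{g_a}y=y+ay\qquad(x\in W,\ y\in U),
$$
and let $G=G_q=\{g_a\mid a\in M_q\}$, so that $g_ag_b=g_{a+b}$.

The element $g_d$ is a transvection exactly when $d$ has rank one. We then write $d=w_d\ell_d$, with $w_d\in W$ a column and $\ell_d=(\ell_{d,1},\ell_{d,2})$ a row. We use the same row for all nonzero $\FF_p$-multiples of $d$. For pairs $\mu=(\mu_1,\mu_2)$ and $\nu=(\nu_1,\nu_2)$, write
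$$
\mu\wedge\nu=\mu_1\nu_2-\mu_2\nu_1,\qquad \mu\cdot\nu=\mu_1\nu_1+\mu_2\nu_2.
$$
Finally, let $\ft=\Hom_{\FF_p}(M_q,k)$ be the $k$-vector space of additive maps.

The algebras of Lusztig type have the following presentations, which we derive in Section~\ref{sec:derivations}.

\begin{proposition}\label{prop:lusztig}
The algebras of Lusztig type for $G_q$ are those in which $V$ generates a commutative subalgebra, $W$ commutes with $G_q$, and
$$
g_ay_i=\Bigl(y_i+ay_i+h_i(a)+\sum_{\operatorname{rank}d=1}\ell_{d,i}Y_d(a)g_d\Bigr)g_a,
$$
where the maps $h_1,h_2,Y_d\in\ft$ satisfy
$$
(h(c)\wedge\ell_c)Y_c+\sum_{s+t=c}(\ell_s\wedge\ell_t)Y_s(t)Y_t=0\qquad\text{for all }c\in M_q.
$$
The sum is over ordered pairs of rank one matrices, and the first term is present only when $c$ has rank one.
\end{proposition}

Our main result says that these equations are universal, and that they remain so when $\kappa$ is allowed to vary.

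\begin{theorem}\label{thm:main}
Let $X$ be a scheme of finite type over $k$ and let $x\in X$. There is an integer $q_0$ such that, for every power $q\geq q_0$ of $p$, the pointed scheme $(X,x)$ occurs on each of $\PLus(G_q)$, $\PHecke(G_q)$, and $\Porb(G_q)$.
\end{theorem}

\begin{corollary}\label{cor:consequences}
Fix an integer $n\geq2$ and an irreducible variety $X$ over $k$. For all sufficiently large $q$, each of the three parameter schemes for $G_q$ has
\begin{enumerate}
\item a point lying on exactly $n$ irreducible components;
\item an irreducible component stably birational to $X$;
\item an irreducible component of generic multiplicity $n$;
\item a tangent vector that extends to a family of algebras over $k[t]/(t^n)$, but to no family over $k[t]/(t^{n+1})$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the theorem to $n$ concurrent lines, and for (2), apply it to $X$. For (3) and (4), apply it to $\Spec k[s]/(s^n)$. The tangent vector $s\mapsto t$ extends modulo $t^n$, while $(t+\cdots)^n\neq0$ modulo $t^{n+1}$.
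\end{proof}

\begin{example}
Let $s,t\in M_q$ have rank one, with $s+t$ nonsingular. Take $h=0$, and $Y_d=0$ for $d\neq s,t$. The conditions of Proposition~\ref{prop:lusztig} reduce to $Y_s(t)Y_t=Y_t(s)Y_s$. So even parameters involving only two transvections can be obstructed.
\end{example}

\begin{example}
The analogous groups in $\Symp_2$ behave quite differently. Let $p$ be odd, and let $g_a$ fix $x$ and send $y$ to $y+ax$, for $a\in\FF_q$. The linear conditions in~\cite[Theorem~3.1]{SWmodular} give
$$
\lambda(g_a,x)=\gamma a\,g_a,\qquad
\lambda(g_a,y)=\Bigl(\tfrac12\gamma a^2+\sum_{c\in\FF_q}Y_c(a)g_c\Bigr)g_a,
$$
with $\gamma$ a scalar and each $Y_c$ additive. The remaining condition is $\lambda(\lambda(g_a,y),x)=\lambda(\lambda(g_a,x),y)$, which says that $\gamma Y_c=0$ for $c\neq0$. The map $\kappa^C$ is unconstrained. For every $q$, the scheme $\PHecke$ is therefore a union of two linear spaces.
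\end{example}

\begin{remark}
The singularities in Theorem~\ref{thm:main} do not come from redundancy in the presentation. Changes of generators $v\mapsto v+\varphi(v)$, with $\varphi\in\Hom(V,kG)$, define an action of a smooth group on $\Porb$. The quotient stack therefore has the same singularity types.
\end{remark}

\section{Deformation algebras and derivations}\label{sec:derivations}

In this section we rewrite the PBW conditions for $G=G_q$ as equations on derivations of a commutative ring.

\subsection*{Derivations}
Let $R$ be a commutative $k$-algebra and let $C=RG[x_1,x_2]$, graded by degree in the $x_i$. An $R$-linear derivation $X$ of $C$ is determined by $X(x_1)$, $X(x_2)$, and the additive map $a\mapsto X(g_a)g_{-a}$, and these can be prescribed freely. We use the following derivations.
\begin{itemize}
\item For $i=1,2$, the derivation $D_i$ kills $W$ and sends $g_a$ to $(ay_i)g_a$.
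\item An element $\xi\in RG\otimes\ft$ kills $W$ and sends $g_a$ to $\xi(a)g_a$.
\item Elements $N\in RG\otimes\End(W)$ and $B\in RG\otimes W^*$ kill $G$ and send $x\in W$ to $N(x)$ and $B(x)$, respectively.
\end{itemize}
We expand $\xi=\sum_{c\in M_q}g_c\xi_c$ and call $\xi_c$ the \standout{component} at $c$, and similarly for other objects with coefficients in $RG$. For $\theta,\theta'\in\ft$ we have
\begin{equation}\label{eq:bracket}
[g_b\theta,\,g_d\theta']=g_{b+d}\bigl(\theta(d)\theta'-\theta'(b)\theta\bigr).
\end{equation}

\begin{proposition}\label{prop:derivations}
The $R$-points of $\Porb(G)$ correspond, naturally in $R$, to the following data: derivations $X_i=D_i+\xi_i+N_i+B_i$ and elements $f_i\in RG$, for $i=1,2$, such that
\begin{equation}\label{eq:integrable}
[X_1,X_2]=f_1X_1+f_2X_2,
\end{equation}
together with an arbitrary $r_0\in C$ of degree at most one. The corresponding algebra is generated by $C$, $y_1$, and $y_2$, with relations
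\begin{equation}\label{eq:presentation}
[r,y_i]=X_i(r)\quad(r\in C),\qquad [y_2,y_1]=y_1f_1+y_2f_2+r_0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\cH_{\lambda,\kappa}$ has the PBW property, and put $\mu(a,v)=\lambda(g_a,v)g_{-a}$. Reducing $g_ag_by$ in two ways gives
$$
\mu(a+b,y)=\mu(a,y)+\mu(a,by)+\mu(b,y)\qquad(y\in U).
$$
Hence $\mu(a,by)=\mu(b,ay)$. If we write $\mu(a,\cdot)|_W$ as a row $\mu_a$ with entries in $RG$, this says $\mu_ab=\mu_ba$. Taking $a=I$ gives $\mu_b=\mu_Ib$, and so $\mu_I(ab-ba)=0$ for all $a,b\in M_q$. The commutator of $E_{11}$ and $E_{12}+E_{21}$ is invertible, so every $\mu_a$ is zero. Thus $W$ commutes with $G$.

Next, consider an element $u=y_1r_1+y_2r_2+u'$, with $r_i\in RG$ and $u'\in W\cdot RG+RG$. Then
$$
[g_a,u]\equiv\bigl((ay_1)r_1+(ay_2)r_2\bigr)g_a\pmod{RG}.
$$
So if $u$ commutes with $g_a$ for $a=E_{11}$ and $a=E_{22}$, then $r_1=r_2=0$, and $u$ commutes with all of $G$. For $x\in W$ and $y\in U$ we have
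$$
[g_a,[x,y]]=[x,[g_a,y]]=[x,ay]g_a.
$$
For $(x,y)=(x_1,y_1)$, this vanishes when $a$ is $E_{11}$ or $E_{22}$, and hence for all $a$. Taking $a=E_{12}+E_{21}$ gives $[x_1,x_2]=0$. It follows that every $[x,y]$ commutes with $G$, and so lies in $W\cdot RG+RG$.

Thus $W$ and $G$ generate a copy of $C$, and $X_i=[\,\cdot\,,y_i]$ is a derivation of $C$ of the stated form. Define $f_i$ and $r_0$ by~\eqref{eq:presentation}. The Jacobi identity for $r,y_1,y_2$ gives~\eqref{eq:integrable}.

Conversely, suppose the data are given. The relations of $C$ together with~\eqref{eq:presentation} define an algebra of the form $\cH_{\lambda,\kappa}$. Apply the Diamond Lemma, ordering words first by their degree in $y_1,y_2$. Use the usual reductions for $C$ and, for generators $r$ of $C$, the reductions
$$
ry_i\to y_ir+X_i(r),\qquad y_2y_1\to y_1y_2+y_1f_1+y_2f_2+r_0.
$$
The ambiguities $rr'y_i$ resolve because $X_i$ is a derivation of $C$. The two reductions of $ry_2y_1$ differ by $([X_1,X_2]-f_1X_1-f_2X_2)(r)=0$. So the monomials $y_1^iy_2^j$ form a right $C$-basis. Moving the $x_i$ to the left changes a monomial only by terms of lower degree in $y_1,y_2$, and the PBW property follows.
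\end{proof}

\subsection*{The equations in components}
From now on $D,\xi,N,B,f$ denote pairs, and products of derivations in a wedge are compositions. We identify the pair $f_c$ with $f_{1,c}y_1+f_{2,c}y_2$. Let $M^*\subset\ft$ be the space of restrictions of $k$-linear forms on $M$, and define $\beta(B)\in RG\otimes M^*$ by
$$
\beta(B)(a)=B_1(ay_2)-B_2(ay_1).
$$
Evaluate~\eqref{eq:integrable} on $x\in W$ and on $g_a$, and separate degrees. The result is the following system, for all $x\in W$ and $a,c\in M_q$:
\begin{align}
(cy_1)N_{2,c}(x)-(cy_2)N_{1,c}(x)&=0,\label{E1}\\
(cy_1)\xi_{2,c}(a)-(cy_2)\xi_{1,c}(a)+N_{1,c}(ay_2)-N_{2,c}(ay_1)&=af_c,\label{E2}\\
(D\wedge B+\xi\wedge N+N\wedge N)(x)&=(f\cdot N)(x),\label{E3}\\
(\xi\wedge B+B\wedge N)(x)&=(f\cdot B)(x),\label{E4}\\
[\xi_1,\xi_2]+\beta(B)&=f\cdot\xi.\label{E5}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:lusztig}]
The condition $\kappa=0$ means that $N$, $B$, $f$, and $r_0$ vanish. Then~\eqref{E2} says that $\xi_c=0$ for nonsingular $c$ and that $\xi_d=\ell_dY_d$ for $d$ of rank one. Put $h=\xi_0$ and expand~\eqref{E5} using~\eqref{eq:bracket}.
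\end{proof}

\subsection*{Normalizing the parameters}
For each $c\neq0$, fix a complement $\mathcal{N}_c$ in $\End(W)^2$ to the subspace
\begin{equation}\label{eq:gauge}
\{((cy_1)\varphi,\,(cy_2)\varphi)\mid\varphi\in W^*\}.
\end{equation}
Let $\mathbf{A}$ be the affine space of all $(\xi,N,B,f)$ with $N_c\in\mathcal{N}_c$ for $c\neq 0$, and let $\cQ\subseteq\mathbf{A}$ be the closed subscheme defined by~\eqref{E1}--\eqref{E5}.

Let $\fb=\{B\in(W^*)^2\mid\beta(B)=0\}$, whose elements we regard as concentrated in the component at $0$. If $M=\Mat_2(k)$, then $\fb=0$, and we put $B^\circ=0$. If $M=\Sym_2(k)$, then $\fb$ is spanned by the pair $B^\circ$ with $B^\circ_i(x_j)=\delta_{ij}$, which corresponds to the symplectic form.

\begin{lemma}\label{le:slice}
Up to products with affine spaces, $\Porb(G)$ is isomorphic to $\cQ$, the scheme $\PHecke(G)$ is isomorphic to the locus $N=f=0$ in $\cQ$, and $\PLus(G)$ is isomorphic to the locus $N=f=0$, $B=B^\circ$ in $\cQ$.
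\end{lemma}

\begin{proof}
The parameter $r_0$ contributes an affine space. The vector group $\Phi=\bigoplus_{c\neq0}g_cW^*$ acts on $C$ by $x\mapsto x+\varphi(x)$, fixing $G$. It therefore acts by conjugation on solutions of~\eqref{eq:integrable} of the given form. This action replaces $N_{i,c}$ by $N_{i,c}-(cy_i)\varphi_c$. So the action map from $\Phi\times\cQ$ to the scheme of all solutions is an isomorphism.

The condition $\kappa^L=0$ means that $N=f=0$ and $r_0\in RG$. For the last assertion, note that when $N=f=0$, the equations on $\xi$ are the same for $B=B^\circ$ as for $B=0$.
\end{proof}

\section{Configurations and reduction techniques}\label{sec:reduction}

We first express a given singularity by linear dependencies among vectors. We then choose an $\FF_p$-basis of $M_q$ adapted to those dependencies.

\subsection*{Block systems}
A \standout{block system} $\Gamma$ is a finite set of vertices together with a collection of subsets of size two or three, called blocks, such that
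\begin{itemize}
\item the blocks of size three partition the vertices,
\item every vertex lies in a block of size two, and
\item no block contains another.
\end{itemize}
Thus two distinct blocks share at most one vertex. From now on, $v$ denotes a vertex and $e$ a block.

Let $\cR(\Gamma)$ be the scheme of tuples of vectors $P_v\in k^9$ and units $\alpha_{e,v}$, for $v\in e$, such that
\begin{equation}\label{eq:dependence}
\sum_{v\in e}\alpha_{e,v}P_v=0\qquad\text{for every block }e.
\end{equation}
A point of $\cR(\Gamma)$ is \standout{planar} if all $P_v$ lie in the span of the first three coordinate vectors, and the vectors in each block of size three are pairwise independent.

The next lemma is a version of Mn\"ev universality (compare~\cite{LV}). We include a proof, since we allow points to coincide.

\begin{lemma}\label{le:mnev}
Every pointed scheme $(X,x)$ occurs at a planar point of $\cR(\Gamma)$ for some block system $\Gamma$.
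\end{lemma}

\begin{proof}
We may assume that $X$ is affine. It descends to a scheme $X_0$ over a finite field, and is open and closed in $X_0\otimes_{\FF_p}k$. So we may assume that $X$ is defined by equations over $\FF_p$. After adding $1$ to some coordinates, all coordinates are nonzero at $x$.

Write each equation as $m_1+\cdots+m_l=0$, where the $m_i$ are monomials, possibly repeated. Build up the monomials by introducing new variables, each a product of two earlier ones, and allow the constant $1$. Introduce a free variable $w_0$, put $w_i=w_{i-1}+m_i$, and replace the equation by $w_l\cdot1=w_0$. For a suitable value of $w_0$, all the $w_i$ are nonzero over $x$. Among units, an equation $w'=w+m$ is equivalent to $uw'=w$, $u'w'=m$, $u+u'=1$, with $u,u'$ uniquely determined. Hence $(X,x)$ occurs on a closed subscheme $Z\subseteq\Gm^r$, with coordinates $\sigma_1,\ldots,\sigma_r$ and $\sigma_0=1$, defined by equations of the forms
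$$
\sigma_i\sigma_j=\sigma_l\qquad\text{and}\qquad\sigma_i+\sigma_j=1.
$$

Introduce labels $\mathsf{E}_1,\mathsf{E}_2,\mathsf{E}_3$, labels $\mathsf{A}_i,\mathsf{B}_i,\mathsf{C}_i$ for $0\leq i\leq r$, and a label $\mathsf{F}_{ij}$ for each additive equation. List the following triples of labels, each one twice:
\begin{itemize}
\item for each $i$, the triples $(\mathsf{E}_1,\mathsf{E}_2,\mathsf{A}_i)$, $(\mathsf{E}_2,\mathsf{E}_3,\mathsf{B}_i)$, $(\mathsf{E}_1,\mathsf{E}_3,\mathsf{C}_i)$, $(\mathsf{A}_i,\mathsf{B}_0,\mathsf{C}_i)$, and $(\mathsf{A}_0,\mathsf{B}_i,\mathsf{C}_i)$;
\item for each equation $\sigma_i\sigma_j=\sigma_l$, the triple $(\mathsf{A}_i,\mathsf{B}_j,\mathsf{C}_l)$;
\item for each equation $\sigma_i+\sigma_j=1$, the triples $(\mathsf{A}_i,\mathsf{E}_3,\mathsf{F}_{ij})$, $(\mathsf{C}_j,\mathsf{E}_2,\mathsf{F}_{ij})$, and $(\mathsf{A}_0,\mathsf{C}_0,\mathsf{F}_{ij})$.
\end{itemize}
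The vertices of $\Gamma$ are the occurrences of labels in this list, and the listed triples are the blocks of size three. For each label, join its occurrences in a path. The edges of these paths are the blocks of size two.

Consider an $R$-point of $\cR(\Gamma)$. The blocks of size two say that vectors with the same label agree up to units. Restrict to the open subscheme where the vectors labeled $\mathsf{E}_1,\mathsf{E}_2,\mathsf{E}_3$ are independent, and let $\epsilon_1$ be the vector at one fixed occurrence of $\mathsf{E}_1$. The first group of triples says that there are unique unit multiples $\epsilon_2,\epsilon_3$ of the vectors labeled $\mathsf{E}_2,\mathsf{E}_3$, and unique units $\sigma_i$ with $\sigma_0=1$, such that up to units
$$
\mathsf{A}_i=\epsilon_1-\sigma_i\epsilon_2,\qquad
\mathsf{B}_i=\epsilon_2-\sigma_i\epsilon_3,\qquad
\mathsf{C}_i=\epsilon_1-\sigma_i\epsilon_3.
$$
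The second group says that $\sigma_i\sigma_j=\sigma_l$. The third says that $\mathsf{F}_{ij}=\epsilon_1-\sigma_i\epsilon_2-\sigma_j\epsilon_3$ up to a unit, and that $\sigma_i+\sigma_j=1$.

Conversely, when these conditions hold, each block has a relation with unit coefficients, unique up to a unit. So the open subscheme is the product of $Z$, the variety of independent triples in $k^9$, and a torus. Taking the $\epsilon_i$ to be the first three coordinate vectors gives a planar point over any point of $Z$.
\end{proof}

\subsection*{An adapted basis}
Fix a block system $\Gamma$. We seek an $\FF_p$-basis of $M_q$ of the form
\begin{equation}\label{eq:basis}
t_v\ \ (v\text{ a vertex}),\qquad u_e\ \ (e\text{ a block}),\qquad z_1,\ldots,z_9,\qquad b_1,\ldots,b_n.
\end{equation}
Stars denote the dual basis of $\ft$. Put
$$
s_{e,v}=u_e-t_v\quad(v\in e),\qquad
\cS=\{t_v\}\cup\{s_{e,v}\}\cup\{b_j\}.
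$$
An element of $M_q$ is \standout{marked} if it is a nonzero $\FF_p$-multiple of an element of $\cS$. It is \standout{stray} if it has rank one and is not marked. An index $j$ is \standout{good} for $c\in M_q$ if
$$
c+b_j-b\quad\text{is nonsingular for all }b\in\cS\cup\{0\}\text{ with }b\neq b_j.
$$

\begin{proposition}\label{prop:basis}
For all sufficiently large $q$, there is a basis~\eqref{eq:basis} such that
\begin{enumerate}
\item the elements of $\cS$ have rank one, and $z_6,\ldots,z_9$ span $M$ over $k$;
\item every nonsingular $c\in M_q$ has at least two good indices;
\item every stray $d$ has at least three good indices $j$ with $b_j^*(d)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bilinear form $\langle a,b\rangle=\det(a+b)-\det a-\det b$ is nondegenerate on $M$. Let $\nu$ be the random singular matrix $w\ell$ if $M=\Mat_2(k)$, or $ww^T$ if $M=\Sym_2(k)$, where the entries of $w$ and $\ell$ are independent and uniform in $\FF_q$. A nonzero polynomial of degree two vanishes at a uniformly random point over $\FF_q$ with probability at most $2/q$ (see~\cite{Schwartz}). Since the matrices $\nu$ span $M$,
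\begin{equation}\label{eq:prob}
\Pr(\langle u,\nu\rangle=0)\leq 2/q\qquad\text{for every nonzero }u\in M_q.
\end{equation}

We first construct the span $L$ of the $t_v$, $u_e$, and $z_i$, adjoining one generator at a time. Its order is independent of $q$, so for large $q$ the following two operations are available.

\emph{Free adjunction.} Choose $u\in M_q$ with $\det(u+r)\neq0$ for all $r\in L$. Then $u\notin L$, and $L+\FF_pu$ has no singular elements outside $L$. We may also require $u$ to avoid a given proper $k$-subspace of $M$.

\emph{Splitting a nonsingular $c\in L$.} For $r\in L\setminus\{0,c\}$, the matrix $(\det r)c-(\det c)r$ is nonzero. Indeed, if it vanished, then $r=\mu c$ with $\mu^2=\mu$. By~\eqref{eq:prob}, we can choose $\nu$ pairing nontrivially with $c$ and with all these matrices. Put $s=(\det c)\nu/\langle c,\nu\rangle$. For $r\in L$,
$$
\langle c,\nu\rangle\det(r-s)=\langle(\det r)c-(\det c)r,\,\nu\rangle.
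$$
So $r-s$ is singular exactly when $r\in\{0,c\}$. Since $s\neq 0,c$, we have $s\notin L$. The singular elements of $L+\FF_ps$ outside $L$ are the nonzero multiples of $s$ and of $c-s$.

Start from $L=0$. Freely adjoin the $z_i$, arranging that $z_6,\ldots,z_9$ span $M$, and then the $u_e$ for the blocks of size three. For each vertex $v$ of such a block $e$, split $u_e$ and put $t_v=s$. For each block $e=\{v,v'\}$ in turn, the element $t_{v'}-t_v$ is nonsingular, since it is not a multiple of any $t_w$ or $s_{e',w}$ constructed so far. Split it and put $u_e=t_v+s$. At the end, the singular elements of $L$ are exactly the multiples of the elements of $\cS_0=\{t_v\}\cup\{s_{e,v}\}$.

Now let $n=\dim_{\FF_p}(M_q/L)$, so that $n\to\infty$ with $q$ and $n\leq4\log_pq$. Let $b_1,\ldots,b_n$ be independent copies of $b=\gamma\nu$, where $\gamma$ is uniform in $\FF_q$ and independent of $\nu$. For fixed $u\neq0$ and $m\in\FF_p^\times$, we have $\det(u+mb)=\det u+m\gamma\langle u,\nu\rangle$, which vanishes with probability at most $3/q$. Also, $b$ takes any given value with probability at most $3/q$.

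Every nontrivial character of $M_q$ has the form $\psi(\langle u,\cdot\rangle)$, with $u\neq0$ and $\psi$ a nontrivial character of $\FF_q$. Averaging over $\gamma$ shows that its mean value at $b$ is the probability in~\eqref{eq:prob}. By orthogonality of characters, $b$ lies in a given subgroup of index $p^i$ with probability at most $p^{-i}+2/q$. Hence, for large $q$, the $b_j$ form a basis of $M_q/L$ with probability at least
$$
\prod_{i=1}^n\Bigl(1-p^{-i}-\frac2q\Bigr)\geq\prod_{i=1}^\infty(1-2^{-i})-\frac{2n}{q}>\frac14.
$$

Put $K=8+4(|\cS_0|+9)$, and consider three further conditions.
\begin{enumerate}
\item[(a)] For each $u\neq0$, at most four of the matrices $u+b_j$ are singular.
\item[(b)] For each $c\neq0$, there do not exist five pairs $(j,j')$, involving ten distinct indices, with every $c+b_j-b_{j'}$ singular.
\item[(c)] If $r\in L$ and between $1$ and $K+2$ of the coefficients $m_j\in\FF_p$ are nonzero, then $r+\sum m_jb_j$ is nonsingular, except when $r=0$ and only one $m_j$ is nonzero.
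\end{enumerate}
By the estimates above and $|M_q|\leq q^4$, these fail with probabilities at most
$$
q^4n^5(3/q)^5,\qquad q^4n^{10}(6/q)^5,\qquad |L|\,(pn)^{K+2}\,(6/q),
$$
respectively. All three tend to zero. So for every large $q$ there is a basis satisfying (a), (b), and (c), with $n\geq K+2$.

Let $c\notin\cS\cup\{0\}$. Choose a maximal family of disjoint pairs of distinct indices $(j,j')$ with $c+b_j-b_{j'}$ singular. By (b), the set $J$ of indices involved has at most eight elements. If $j\notin J$ is not good for $c$, then $c+b_j-b$ is singular for some $b$ in $\cS_0\cup\{0\}\cup\{b_{j'}\mid j'\in J\}$. Since $c-b\neq0$, condition (a) allows at most four indices $j$ for each such $b$. So at most $K$ indices fail to be good for $c$, which proves (2). By (c) and the construction of $L$, a stray element has at least $K+3$ nonzero coordinates $b_j^*(d)$, which proves (3).
\end{proof}

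\subsection*{Factorizations}
Fix a basis as in Proposition~\ref{prop:basis}. The \standout{owner} of a nonzero multiple of $t_v$ or $s_{e,v}$ is the vertex $v$, and the owner of a nonzero multiple of $b_j$ is the index $j$. A \standout{factorization} of $c\in M_q$ is an unordered pair of marked elements with sum $c$. It expresses $g_c$ as a product of two transvections.

\begin{lemma}\label{le:factorizations}
Let $d$ and $d'$ be marked and not proportional over $\FF_p$, and let $c=d+d'$.
\begin{enumerate}
\item The matrix $c$ is nonsingular. In particular, $\ell_d\wedge\ell_{d'}\neq0$.
\item If $d$ and $d'$ have different owners, then $c$ has at most one other factorization. If there is one, its terms also have different owners, and the four elements involved are multiples of $s_{e,v},t_v,s_{e,v'},t_{v'}$, one of each, for some block $e$ and distinct $v,v'\in e$.
\item If $d$ and $d'$ have the same owner, then $c$ has no other factorization unless $\{d,d'\}=\{ms_{e,v},mt_v\}$ for some $m\in\FF_p^\times$. The factorizations of $u_e$ are the pairs $\{s_{e,v},t_v\}$ with $v\in e$.
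\end{enumerate}
\end{lemma}

\begin{proof}
We claim that every nontrivial $\FF_p$-linear relation among at most four elements of $\cS$ is a multiple of
\begin{equation}\label{eq:relation}
s_{e,v}+t_v-s_{e,v'}-t_{v'}=0\qquad(v,v'\in e\text{ distinct}).
\end{equation}
No $b_j$ can occur, and some $s_{e,v}$ must occur. The coefficient of $u_e$ shows that each block that occurs does so at least twice. If two blocks occurred, each would occur exactly twice, and the coefficients of the $t_v$ would force them to share two vertices. So only one block occurs. Each $s_{e,v}$ is then accompanied by $t_v$ with the same coefficient, and the claim follows.

In particular, $c$ is neither zero nor marked. It is not stray, by Proposition~\ref{prop:basis}(3). This proves (1). A second factorization of $c$ yields a multiple of~\eqref{eq:relation}. If $d$ and $d'$ have different owners, these owners determine $e$, and $d$ determines the multiple, which gives (2). If they have the same owner, we obtain (3).
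\end{proof}

\section{Lifting configurations to deformations}\label{sec:lifting}

Fix a block system $\Gamma$, a planar point of $\cR(\Gamma)$, and a basis as in Proposition~\ref{prop:basis}. Identify $k^9$ with
$$
T=\Span\{z_1^*,\ldots,z_9^*\}\subset\ft.
$$
Every element of $T$ vanishes on all marked elements. By Lemma~\ref{le:factorizations}(1), we may scale the rows $\ell_{s_{e,v}}$ so that $\ell_{s_{e,v}}\wedge\ell_{t_v}=1$. Let
$$
\fh=\{h\in\ft^2\mid h(b)\wedge\ell_b=0\text{ for all }b\in\cS\}.
$$

\subsection*{A smooth family of candidates}
We now write down parameters whose only obstruction is~\eqref{eq:dependence}.

\begin{definition}\label{def:family}
Let $\Sigma$ be the smooth variety of tuples
\begin{gather*}
\alpha_{e,v}\in k^\times,\qquad P_v,\eta_v\in T,\qquad\zeta_v\in k,\qquad h\in\fh,\qquad B\in\fb,\\
\theta_{j,m}\in kb_j^*+T\qquad(1\leq j\leq n,\ m\in\FF_p^\times).
\end{gather*}
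Given such a tuple, put
$$
\partial_v=g_{-t_v}(t_v^*+\eta_v),\qquad F_j=\sum_{m\in\FF_p^\times}g_{mb_j}\theta_{j,m}.
$$
Map it to the point $(\xi,0,B,0)$ of $\mathbf{A}$, where
\begin{equation}\label{eq:family}
\xi=h+\sum_v\ell_{t_v}\bigl(g_{t_v}P_v+\zeta_v\partial_v\bigr)
+\sum_{e}\sum_{v\in e}\ell_{s_{e,v}}\,\alpha_{e,v}\,g_{u_e}\partial_v+\sum_j\ell_{b_j}F_j.
\end{equation}
\end{definition}

The components of $\xi$ at the $s_{e,v}$ recover $\alpha_{e,v}$ and $\eta_v$ by regular formulas on the open set where the $\alpha_{e,v}$ are nonzero. The other components then recover the remaining parameters. This is so even for $p=2$, when $t_v=-t_v$. Hence $\Sigma\to\mathbf{A}$ is an immersion, and we identify $\Sigma$ with its image.

\begin{lemma}\label{le:family}
Equations~\eqref{E1}--\eqref{E4} hold identically on $\Sigma$, and on $\Sigma$ we have
$$
[\xi_1,\xi_2]+\beta(B)-f\cdot\xi=\sum_eg_{u_e}\sum_{v\in e}\alpha_{e,v}P_v.
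$$
\end{lemma}

\begin{proof}
Since $N=f=0$ and the $B_i(x)$ are scalars, equations~\eqref{E1}, \eqref{E3}, and~\eqref{E4} hold. Each nonzero component $\xi_d$ with $d\neq0$ has $d$ marked and lies in $\ell_d\ft$, so~\eqref{E2} holds. Also $\beta(B)=0$.

By the definition of $\fh$ and~\eqref{eq:bracket}, the terms of $[\xi_1,\xi_2]$ involving $h$ sum to zero. The derivations $\partial_v$, $g_{t_v}P_v$, and $F_j$ kill every $g_{u_e}$. By~\eqref{eq:bracket}, they commute with one another, except that $[\partial_v,g_{t_v}P_v]=P_v$. Since $\ell_{t_v}\wedge\ell_{t_v}=0$ and $\ell_{s_{e,v}}\wedge\ell_{t_v}=1$, the formula follows.
\end{proof}

\subsection*{The base point}
Let $o\in\Sigma$ be the point at which $(\alpha,P)$ is the chosen planar point and
$$
\eta_v=0,\qquad\zeta_v=0,\qquad F_j=g_{b_j}b_j^*,\qquad h=(z_4^*,z_5^*),\qquad B=B^\circ.
$$
By Lemma~\ref{le:family}, $o\in\cQ$. At this point $\xi$ equals $\xi^\circ=h+\sum_{b\in\cS}\ell_b\,g_bY_b$, where
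\begin{equation}\label{eq:base}
Y_{t_v}=P_v\in\Span\{z_1^*,z_2^*,z_3^*\},\qquad Y_{s_{e,v}}=\alpha_{e,v}t_v^*,\qquad Y_{b_j}=b_j^*.
\end{equation}

Regard each component of~\eqref{E5} as a list of scalar equations, by evaluating it on the basis~\eqref{eq:basis}. Call such an equation \standout{active} if it comes from a component at some $u_e$, evaluated on some $z_i$. Let $\cQ'\subseteq\mathbf{A}$ be the closed subscheme defined by all the equations of $\cQ$ except the active ones. Lemma~\ref{le:family} shows that $\Sigma\subseteq\cQ'$. We prove the following in Section~\ref{sec:computations}.

\begin{proposition}\label{prop:tangent}
The schemes $\Sigma$ and $\cQ'$ have the same tangent space at $o$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\Gamma$ and a planar point for $(X,x)$ by Lemma~\ref{le:mnev}, and let $q$ be large enough for Proposition~\ref{prop:basis}.

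The map of local rings $\mathcal{O}_{\cQ',o}\to\mathcal{O}_{\Sigma,o}$ is surjective. Its target is regular, and by Proposition~\ref{prop:tangent} the two rings have the same embedding dimension. So the source is regular of the same dimension as the target, and the map is an isomorphism. Thus $\cQ'$ and $\Sigma$ coincide as schemes in a neighborhood of $o$.

In that neighborhood, $\cQ$ is cut out of $\Sigma$ by the active equations. By Lemma~\ref{le:family}, these are exactly~\eqref{eq:dependence}. Hence, near $o$,
$$
\cQ\cong\cR(\Gamma)\times\fb\times\Aff^m,
$$
where $\Aff^m$ records $\eta_v$, $\zeta_v$, $h$, and $\theta_{j,m}$. On this neighborhood $N$ and $f$ vanish identically, and the condition $B=B^\circ$ only removes the factor $\fb$. The theorem now follows from Lemma~\ref{le:slice}.
\end{proof}

\section{Computing the tangent space}\label{sec:computations}

It remains to prove Proposition~\ref{prop:tangent}. Let $(\dot\xi,\dot N,\dot B,\dot f)$ be a tangent vector to $\cQ'$ at $o$. In this section, $h$, $Y_b$, $P_v$, and $\alpha_{e,v}$ denote the values at $o$.

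Equations~\eqref{E1} and~\eqref{E2} are linear, so they hold for the tangent vector. By~\eqref{eq:bracket}, the component at $c$ of the linearization of~\eqref{E5} is
\begin{multline}\label{eq:lin}
h(c)\wedge\dot\xi_c+\sum_{b\in\cS}\ell_b\wedge\Bigl(Y_b(c-b)\,\dot\xi_{c-b}-\dot\xi_{c-b}(b)\,Y_b\Bigr)+\beta(\dot B_c)\\
=\dot f_c\cdot h+\sum_{b\in\cS}(\ell_b\cdot\dot f_{c-b})\,Y_b.
\end{multline}
This holds in $\ft$ whenever $c$ is not one of the $u_e$. In particular, it holds at every singular $c$. It also holds at $c+b_j$ when $j$ is good for $c$, because $u_e-t_v$ is singular for $v\in e$. At $u_e$, it holds after evaluation on any $t_v$.

Since $z_6,\ldots,z_9$ span $M$, we have the following fact, which we use repeatedly:
\begin{equation}\label{eq:independent}
\text{the $t_v^*$, the $b_j^*$, and $z_1^*,\ldots,z_5^*$ are linearly independent modulo $M^*$.}
\end{equation}

\subsection*{Determining the commutator relations}
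We begin with the parameters $\dot f$, $\dot N$, and $\dot B$.

\begin{lemma}\label{le:nonsingular}
If $c$ is nonsingular, then $\dot N_c=0$, $\dot f_c=0$, and $\dot\xi_c=0$.
\end{lemma}

\begin{proof}
The linear forms $cy_1$ and $cy_2$ are coprime, so~\eqref{E1} places $\dot N_c$ in the subspace~\eqref{eq:gauge}. Hence $\dot N_c=0$, and~\eqref{E2} becomes
\begin{equation}\label{eq:solve}
\dot\xi_{2,c}(a)y_1-\dot\xi_{1,c}(a)y_2=c^{-1}a\dot f_c.
\end{equation}
Thus $\dot\xi_c\in(M^*)^2$ for every nonsingular $c$. Moreover, for $b$ of rank one,
$$
\ell_b\wedge\dot\xi_c(b)=(\ell_bc^{-1}w_b)(\ell_b\cdot\dot f_c).
$$

Let $j$ be good for $c$, and consider~\eqref{eq:lin} at $c+b_j$. Every component of $\dot\xi$ that appears has nonsingular index, and so lies in $(M^*)^2$. By~\eqref{eq:independent}, we may compare coefficients of $Y_{b_j}=b_j^*$. This gives
$$
(1+\ell_{b_j}c^{-1}w_{b_j})(\ell_{b_j}\cdot\dot f_c)=0.
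$$
The first factor is $\det(c+b_j)/\det c$, which is nonzero. There are two good indices, and their rows $\ell_{b_j}$ are independent by Lemma~\ref{le:factorizations}(1). Hence $\dot f_c=0$, and then $\dot\xi_c=0$ by~\eqref{eq:solve}.
\end{proof}

\begin{lemma}\label{le:f}
We have $\dot f=0$.
\end{lemma}

\begin{proof}
For $d$ of rank one, the first two terms of~\eqref{E2} sum to $(\ell_d\wedge\dot\xi_d)(a)\,w_d$, and the other terms are $k$-linear in $a$. Hence $\ell_d\wedge\dot\xi_d\in M^*$, so that $\dot\xi_d\equiv\ell_dZ_d$ modulo $(M^*)^2$ for some $Z_d\in\ft$.

Suppose that $d$ is stray, and let $j$ be good for $d$ with $b_j^*(d)\neq0$. By Lemma~\ref{le:nonsingular}, equation~\eqref{eq:lin} at $d+b_j$ gives
\begin{equation}\label{eq:stray}
b_j^*(d)\,\ell_{b_j}\wedge\dot\xi_d+\beta(\dot B_{d+b_j})\in kb_j^*.
\end{equation}
Since $d+b_j$ is nonsingular, $\ell_{b_j}\wedge\ell_d\neq0$, and so $Z_d\in kb_j^*+M^*$. Using two such indices and~\eqref{eq:independent}, we find $Z_d\in M^*$. Thus $\dot\xi_d\in(M^*)^2$ for all stray $d$.

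Now let $c$ be singular, possibly zero. We claim that the terms $h(c)\wedge\dot\xi_c$ and $Y_b(c-b)\,\ell_b\wedge\dot\xi_{c-b}$ of~\eqref{eq:lin} lie in $M^*$. For the first, either $c$ is stray or $h(c)=0$. For the second, the claim is clear when $c-b$ is nonsingular, stray, or zero. If $c-b$ is marked, then it is a multiple of $b$ by Lemma~\ref{le:factorizations}(1). In that case $\ell_b=\ell_{c-b}$, and the first paragraph applies.

It follows that $\dot f_c\cdot h=\dot f_{1,c}z_4^*+\dot f_{2,c}z_5^*$ lies in $M^*+\Span\{Y_b\}$. By~\eqref{eq:base} and~\eqref{eq:independent}, $\dot f_c=0$.
\end{proof}

\begin{lemma}\label{le:NB}
We have $\dot N=0$, $\dot B\in\fb$, and $\dot\xi_0\in\fh$. For some $Z_d\in\ft$,
$$
\dot\xi=\dot\xi_0+\sum_{d\text{ marked}}\ell_d\,g_dZ_d.
$$
\end{lemma}

\begin{proof}
Let $d$ have rank one, and put $n_d=\ell_{d,1}y_2-\ell_{d,2}y_1$. The vectors $an_d$, for $a\in M_q$, span $W$. By~\eqref{E1}, $\dot N_d=\ell_d\varphi$ for some $\varphi\in\End(W)$. Since $\dot f=0$, equation~\eqref{E2} gives $\varphi(an_d)\in kw_d$ for all $a$. So $\dot N_d$ lies in the subspace~\eqref{eq:gauge}, and is therefore zero. Now~\eqref{E2} gives $\dot\xi_d=\ell_dZ_d$ exactly, for a unique $Z_d\in\ft$.

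Since $\dot N$ is concentrated at $0$, the linearization of~\eqref{E3} reads
$$
(cy_1)\dot B_{2,c}(x)=(cy_2)\dot B_{1,c}(x).
$$
Hence $\dot B_c=0$ for nonsingular $c$, and $\dot B_d=\ell_d\varphi_d$ with $\varphi_d\in W^*$ for $d$ of rank one. If $d$ is stray, then~\eqref{eq:stray} now gives $Z_d\in kb_j^*$ for two different indices $j$, so $Z_d=0$.

Let $c$ be singular. By Lemma~\ref{le:factorizations}(1) and the results so far, equation~\eqref{eq:lin} reduces to
$$
\beta(\dot B_c)=\begin{cases}(\ell_c\wedge\dot\xi_0(c))\,Y_c&\text{if }c\in\cS,\\0&\text{otherwise.}\end{cases}
$$
Since $Y_c\notin M^*$, both sides vanish. Thus $\dot\xi_0\in\fh$ and $\dot B_0\in\fb$. For $d$ of rank one we have $\beta(\dot B_d)(a)=\varphi_d(an_d)$, so $\dot B_d=0$.

Finally, \eqref{E2} at $c=0$ says that $\dot N_{1,0}(ay_2)=\dot N_{2,0}(ay_1)$ for all $a$. If $M=\Mat_2(k)$, this forces $\dot N_0=0$. If $M=\Sym_2(k)$, it says that $\dot N_{i,0}(x_j)=\delta_{ij}x_0$ for some $x_0\in W$. Since $B^\circ$ and $\dot B$ are concentrated at $0$, the linearization of~\eqref{E4} is $(B^\circ\wedge\dot N)(x)=0$. Taking $x=x_1$ and $x=x_2$ gives $B_2^\circ(x_0)=B_1^\circ(x_0)=0$, so $x_0=0$.
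\end{proof}

\subsection*{Determining the marked components}
For nonsingular $c$, equation~\eqref{eq:lin} has now become
\begin{equation}\label{eq:marked}
\sum_{b+d=c}(\ell_b\wedge\ell_d)\bigl(Y_b(d)Z_d-Z_d(b)Y_b\bigr)=0,
\end{equation}
where the sum is over $b\in\cS$ and marked $d$. Every coefficient $\ell_b\wedge\ell_d$ here is nonzero. As before, when $c=u_e$ we use the equation only after evaluating on some $t_v$.

\begin{lemma}\label{le:owners}
If $d$ is owned by the vertex $v$, then $Z_d\in kt_v^*+T$. If $d$ is owned by the index $j$, then $Z_d\in kb_j^*+T$.
\end{lemma}

\begin{proof}
Let $b\in\cS$ have a different owner from $d$, and put $c=b+d$. By Lemma~\ref{le:factorizations}(2), the two terms of every factorization of $c$ have different owners. In particular, $c$ is not one of the $u_e$. By~\eqref{eq:base}, $Y_{b'}(d')=0$ whenever $b'$ and $d'$ have different owners. So~\eqref{eq:marked} is a linear relation among vectors $Y_{b'}$, in which $Y_b$ has coefficient $-(\ell_b\wedge\ell_d)Z_d(b)$. The elements $b'$ that appear are distinct, and they lie either in $\{b,d\}$ or in a set $\{s_{e,v},t_v,s_{e,v'},t_{v'}\}$, where $v$ and $v'$ are the owners of $d$ and $b$.

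By~\eqref{eq:base}, $Y_b$ is not in the span of the other vectors in this relation, with one possible exception. The exception is that $b=t_{v'}$, the element $d$ is owned by a vertex $v$, and $P_v$ is proportional to $P_{v'}$. In all other cases, $Z_d(b)=0$.

In the exceptional case, let $e$ be the block of size three containing $v'$, and let $v''$ be another vertex of $e$. By planarity, $P_{v''}$ is not proportional to $P_v$, and in particular $v''\neq v$. So $Z_d$ vanishes on $t_{v''}$, $s_{e,v''}$, and $s_{e,v'}$. By~\eqref{eq:relation}, it vanishes on $t_{v'}$ too.

Thus $Z_d$ vanishes on every element of $\cS$ whose owner differs from that of $d$. Every block contains a vertex other than the owner of $d$, so $Z_d$ also vanishes on every $u_e$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
By Lemmas~\ref{le:f}, \ref{le:NB}, and~\ref{le:owners}, it remains only to examine the components owned by a vertex $v$. For such $d$, write $Z_d=\chi_dt_v^*+\rho_d$, with $\chi_d\in k$ and $\rho_d\in T$, and put $\mu=t_v^*(d)\in\FF_p^\times$. For $b=s_{e,v}$ we have $Y_b(d)=\alpha_{e,v}\mu$ and $Z_d(b)=-\chi_d$, so
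\begin{equation}\label{eq:term}
Y_b(d)Z_d-Z_d(b)Y_b=\alpha_{e,v}\bigl((\mu+1)\chi_d\,t_v^*+\mu\rho_d\bigr).
\end{equation}
In each case below, Lemma~\ref{le:factorizations}(3) supplies the terms of~\eqref{eq:marked}.

\begin{case}[$d\notin\cS$]
Since $v$ lies in at least two blocks, we can choose $b=s_{e,v}$ not proportional to $d$. The only factorization of $b+d$ is $\{b,d\}$, so the expression~\eqref{eq:term} vanishes. Hence $\rho_d=0$, and $\chi_d=0$ unless $\mu=-1$. As $d\notin\cS$, the equality $\mu=-1$ means that $p$ is odd and $d=-t_v$. So $Z_d=0$, except that $Z_{-t_v}$ may be a multiple of $t_v^*$.
\end{case}

\begin{case}[$d=s_{e',v}$]
Let $b=s_{e,v}$ with $e\neq e'$. Again $\{b,d\}$ is the only factorization of $b+d$, but now it contributes two terms to~\eqref{eq:marked}, both with $\mu=-1$. We obtain $\alpha_{e,v}\rho_d=\alpha_{e',v}\rho_b$. So there are scalars $\dot\alpha_{e,v}$ and a single vector $\dot\eta_v\in T$ such that
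$$
Z_{s_{e,v}}=\dot\alpha_{e,v}t_v^*+\alpha_{e,v}\dot\eta_v\qquad\text{for all blocks }e\ni v.
$$
\end{case}

\begin{case}[$d=t_v$]
Choose a block $e\ni v$, and evaluate~\eqref{eq:marked} at $c=u_e$ on $t_v$. By Lemma~\ref{le:owners}, only the term $(b,d)=(s_{e,v},t_v)$ contributes. By~\eqref{eq:term}, $2\alpha_{e,v}\chi_{t_v}=0$. So $Z_{t_v}\in T$ if $p$ is odd. If $p=2$, then $t_v=-t_v$ and $Z_{t_v}\in kt_v^*+T$.
\end{case}

For every $p$, the part of $\dot\xi$ owned by $v$ therefore has the form
$$
\ell_{t_v}\bigl(g_{t_v}\dot P_v+\dot\zeta_v\,g_{-t_v}t_v^*\bigr)
+\sum_{e\ni v}\ell_{s_{e,v}}\,g_{s_{e,v}}\bigl(\dot\alpha_{e,v}t_v^*+\alpha_{e,v}\dot\eta_v\bigr),
$$
with $\dot P_v\in T$ and $\dot\zeta_v\in k$. This is the derivative at $o$ of the corresponding part of~\eqref{eq:family}. Hence the tangent vector is tangent to $\Sigma$.
\end{proof}

\end{document}
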